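\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lifespan of rotating compressible Euler flows]{A short proof of the lifespan bound for 3d compressible Euler flows with rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the lower bound of Ko, Pausader, Takada and Widmayer on the lifespan of rotating compressible Euler flows, for all speeds of rotation and sound and all Sobolev exponents above $5/2$. We use the two dispersion relations as coordinates in frequency space. This reduces the linear decay to two elementary integrals in one variable, with no stationary phase analysis. The argument also reaches the endpoint exponent up to a logarithm.
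\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The lifespan of a rotating compressible fluid}

Smooth flows of an inviscid gas in $\R^3$ may break down in finite time \cite{Sid85}. In a rotating frame, however, all linear waves disperse, and this can be used to delay the breakdown. For a gas of density $n$, velocity $u$ and pressure $n^\gamma/\gamma$, $\gamma>1$, set $\alpha=\frac{\gamma-1}{2}$ and write the local sound speed as $n^\alpha=c+\alpha\rho$, where $c>0$ is its value at rest. With speed of rotation $\eps^{-1}$, the isentropic Euler equations become
\begin{equation}\label{CER}
\begin{aligned}
\partial_t\rho+u\cdot\nabla\rho+(c+\alpha\rho)\dv u&=0,\\
\partial_tu+u\cdot\nabla u+\eps^{-1}e_3\times u+(c+\alpha\rho)\nabla\rho&=0.
\end{aligned}
\end{equation}
Our purpose is to give a simple proof of the following result of Ko, Pausader, Takada and Widmayer \cite[Theorem 1.1]{KPTW}.

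\begin{theorem}\label{thm:main}
Let $q>2$, $m>\frac52$ and $\theta:=\min\{1,m-\frac52\}$. There is $M=M(m,q)>0$ such that, for all $c,\eps>0$ and $(\rho_0,u_0)\in H^m(\R^3)$, the lifespan $T_*$ of the $H^m$ solution of \eqref{CER} with these data satisfies
\begin{equation}\label{main-bound}
T_*\ge M\,\eps^{-\frac{\theta}{q-\theta}}\min\big\{1,(c\eps)^{\frac{3\theta}{q-\theta}}\big\}\norm{(\rho_0,u_0)}_{H^m}^{-\frac{q}{q-\theta}}.
\end{equation}
\end{theorem}

In terms of
\begin{equation}\label{def-delta}
E:=\norm{(\rho_0,u_0)}_{H^m},\qquad \delta:=\eps\max\{1,(c\eps)^{-3}\},
\end{equation}
the bound reads $T_*\ge ME^{-1}(\delta E)^{-\frac{\theta}{q-\theta}}$.

\begin{remark}\leavevmode
\begin{enumerate}
\item The cases $m>\frac72$ and $\frac52<m<\frac72$ of \eqref{main-bound} are exactly the two bounds of \cite[Theorem 1.1]{KPTW}. We prove them together, along with the case $m=\frac72$.
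\item For $m\ne\frac72$, the proof also allows $q=2$ at the price of a logarithm:
\begin{equation}\label{log-bound}
T_*\ge M(m)\,E^{-1}\Big[\delta E\log\Big(2+\frac1{\delta E}\Big)\Big]^{-\frac{\theta}{2-\theta}}.
\end{equation}
\item We rely on two classical results, both stated in Section \ref{sec:energy}: local existence for symmetric hyperbolic systems, and the Kato--Ponce inequalities. No dispersive or Strichartz estimate is quoted.
\end{enumerate}
\end{remark}

The same argument applies to the incompressible system
\begin{equation}\label{EC}
\partial_tu+u\cdot\nabla u+\eps^{-1}e_3\times u+\nabla p=0,\qquad \dv u=0,
\end{equation}
and recovers the second theorem of \cite{KPTW}.

\begin{theorem}\label{thm:EC}
Let $q,m,\theta$ be as in Theorem \ref{thm:main}. For divergence-free data $u_0\in H^m(\R^3)$, the lifespan of the solution of \eqref{EC} is at least $M(m,q)\,\eps^{-\frac{\theta}{q-\theta}}\norm{u_0}_{H^m}^{-\frac{q}{q-\theta}}$.
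\end{theorem}

\subsection{Strategy of the proof}

By the energy method, a solution continues as long as its $L^1_tW^{1,\infty}_x$ norm is finite. The main task is thus to bound linear waves in $L^1_tL^\infty_x$, with the right dependence on $c$ and $\eps$.

Let $a=(c\eps)^{-1}$. Linear waves oscillate at an acoustic frequency $c\Sigma(\xi)$ or at an inertial frequency $c\Omega(\xi)$. As functions of $\xi$, these have two conical singularities and degenerate Hessians. However, in the prolate spheroidal coordinates
\begin{equation}\label{coords}
\xi=\big(\sqrt{\sigma^2-a^2}\,\omega_h,\ \sigma\omega_3\big),\qquad \sigma>a,\quad \omega=(\omega_h,\omega_3)\in\Sph,
\end{equation}
they are simply $\Sigma=\sigma$ and $\Omega=a\omega_3$. For fixed $\sigma$, both phases $x\cdot\xi+t\Sigma$ and $x\cdot\xi+t\Omega$ are therefore \emph{affine in $\omega$}, and the integral over the sphere is explicit. The remaining integral in $\sigma$ takes one integration by parts.

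To use this, we only ever estimate linear waves by the $L^2$ norm of their data. The eigenprojections are orthogonal, so they cost nothing and need not be computed. Moreover, the quadratic form in the $TT^*$ argument increases with the measure in frequency space. We may therefore replace the Jacobian of \eqref{coords} by a constant upper bound.

\subsubsection{Relation to previous works}

Strichartz estimates were used to extend the lifespan of solutions of \eqref{EC} in \cite{Dut05,KLT14,Tak16}. For \eqref{CER}, this was done by Ngo and Scrobogna \cite{NS18} when $c\eps=1$ and by Mu \cite{Mu} when $c\eps\gtrsim1$. Fujii and Watanabe \cite{FW} obtained dispersive estimates for the same linear system in their study of viscous flows.

The only earlier proof of Theorem \ref{thm:main} that we know of is the one in \cite{KPTW}. It develops a quantitative stationary phase theorem, and applies it to each dispersion relation at low, medium and high frequencies, with further dyadic localizations near the vertical axis, the horizontal plane and the singular points \cite[Sections 4--5]{KPTW}. It also uses uniform $L^p$ bounds for the diagonalization \cite[Section 3.1 and Appendix A]{KPTW}. Sections \ref{sec:linear} and \ref{sec:decay} below replace all of these steps. We do not recover the localized $t^{-3/2}$ decay or the $L^p$ bounds of \cite{KPTW}, which are of independent interest.

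The nonlinear part of our proof is not new. The energy estimate is standard. Section \ref{sec:proof} condenses the bootstrap of \cite{KPTW}, which is close to that of Jurja and Ko \cite{JK} and has since been adapted to the Euler--Korteweg system \cite{KTY}.

The linear part also has antecedents. It is remarked in \cite[Section 3]{KPTW} that the level sets of $\Sigma$ and $\Omega$ are ellipsoids and hyperboloids, and that the diagonalization preserves the $L^2$ norm up to a constant. These two remarks are our starting point. Spheroidal coordinates are a classical tool for integrals involving the distances to two points, and integration over the same quadrics appears in bilinear estimates for the wave equation \cite{FK00}. For \eqref{EC}, the explicit spherical average at $x=0$ is used in \cite[Remark 4.2]{GHPW} to show that the rate $t^{-1}$ is sharp; see also \cite[Appendix B]{KPTW}. The $TT^*$ method and van der Corput's first derivative test can be found in \cite{Ste93}. Our contribution is to observe that in the coordinates \eqref{coords}, once the Jacobian is discarded, the angular integral is explicit for both modes and at every $x$, and that this suffices for the full theorem.

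\subsection{Plan of the paper}
Section \ref{sec:energy} contains the energy estimates. In Section \ref{sec:linear} we compute the dispersion relations and derive a Strichartz estimate from a decay bound, which is proved in Section \ref{sec:decay}. Theorems \ref{thm:main} and \ref{thm:EC} are proved in Section \ref{sec:proof}.

\subsection{Notation}
The exponent $\gamma$ is fixed throughout, and constants may depend on it. We write $X\lesssim Y$ if $X\le CY$ with $C$ otherwise depending at most on $m$ and $q$. We set $x_h=(x_1,x_2)$, $\langle D\rangle=(1-\Delta)^{1/2}$ and $L^p_TX=L^p(0,T;X)$.

\section{Energy estimates}\label{sec:energy}

With $U=(\rho,u)$ and $a=(c\eps)^{-1}$, the system \eqref{CER} is
\begin{equation}\label{system}
\partial_tU+icL(D)U+Q(U)=0,\qquad Q(U):=\sum_{j=1}^3A_j(U)\partial_jU,
\end{equation}
where $D=-i\nabla$ and
\begin{equation}\label{matrices}
L(\xi)=\begin{pmatrix}0&\xi_1&\xi_2&\xi_3\\ \xi_1&0&ia&0\\ \xi_2&-ia&0&0\\ \xi_3&0&0&0\end{pmatrix},\qquad
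A_j(U)=u_j\,\mathrm{Id}+\alpha\rho\begin{pmatrix}0&e_j^\top\\ e_j&0\end{pmatrix}.
\end{equation}
The matrix $L(\xi)$ is Hermitian. The $A_j(U)$ are symmetric, linear in $U$, and independent of $c$ and $\eps$.

Thus \eqref{system} is symmetric hyperbolic, and the classical local theory applies (see \cite{Kat75} and \cite[Chapter 10]{BS07}): for $m>\frac52$ and $U_0\in H^m$ there is a unique maximal solution $U\in C([0,T_*);H^m)\cap C^1([0,T_*);H^{m-1})$, and its $H^m$ norm is unbounded if $T_*<\infty$. No uniformity in $c$ or $\eps$ is needed in this statement.

\begin{proposition}\label{prop:energy}
Let $m>\frac52$, $E=\norm{U_0}_{H^m}$ and $B(T):=\norm{U}_{L^1_TW^{1,\infty}}$. There is $C=C(m)$ such that, for $T<T_*$,
\begin{equation}\label{energy}
\norm{U}_{L^\infty_TH^m}\le Ee^{CB(T)},\qquad \norm{Q(U)}_{L^1_TH^{m-1}}\le CB(T)\norm{U}_{L^\infty_TH^m}.
\end{equation}
\end{proposition}

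We use the Kato--Ponce inequalities \cite{KP88}: for $s>0$,
\begin{align}
\norm{[\langle D\rangle^s,f]g}_{L^2}&\le C_s\big(\norm{\nabla f}_{L^\infty}\norm{g}_{H^{s-1}}+\norm{f}_{H^s}\norm{g}_{L^\infty}\big),\label{KP1}\\
\norm{fg}_{H^s}&\le C_s\big(\norm{f}_{L^\infty}\norm{g}_{H^s}+\norm{f}_{H^s}\norm{g}_{L^\infty}\big).\label{KP2}
\end{align}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
The function $V=\langle D\rangle^mU$ solves
\[
\partial_tV+icL(D)V+\sum_jA_j(U)\partial_jV=F,\qquad F:=-\sum_j[\langle D\rangle^m,A_j(U)]\partial_jU,
\]
and $\norm{F}_{L^2}\lesssim\norm{\nabla U}_{L^\infty}\norm{V}_{L^2}$ by \eqref{KP1}. Since $icL(D)$ is skew-adjoint and the $A_j$ are symmetric,
\[
\frac{d}{dt}\norm{V}_{L^2}^2=\sum_j\langle A_j(\partial_jU)V,V\rangle+2\langle F,V\rangle\lesssim\norm{\nabla U}_{L^\infty}\norm{V}_{L^2}^2.
\]
(The coefficients are Lipschitz, so the identity holds for $V\in C_tL^2$ by the usual mollification.) Gr\"onwall's lemma gives the first bound. The second follows from \eqref{KP2} with $s=m-1$.
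\end{proof}

\section{Linear analysis}\label{sec:linear}

We now study the linear flow $S(t):=e^{-itcL(D)}$.

\subsection{The dispersion relations as coordinates}

\begin{lemma}\label{lem:coords}
The map \eqref{coords} is a diffeomorphism from $(a,\infty)\times\Sph$ onto the complement of the segment $[-ae_3,ae_3]$ in $\R^3$, and
\begin{equation}\label{jacobian}
d\xi=(\sigma^2-a^2\omega_3^2)\,d\sigma\,d\omega,
\end{equation}
where $d\omega$ is the surface measure. The eigenvalues of $L(\xi)$ are $\pm\Sigma$ and $\pm\Omega$, where $\Sigma:=\sigma$ and $\Omega:=a\omega_3$, and
\begin{equation}\label{vieta}
\Sigma^2+\Omega^2=a^2+|\xi|^2,\qquad \Sigma\,\Omega=a\xi_3.
\end{equation}
\end{lemma}

\begin{proof}
For $\xi$ off the segment, the function $\sigma\mapsto\frac{|\xi_h|^2}{\sigma^2-a^2}+\frac{\xi_3^2}{\sigma^2}$ decreases strictly on $(a,\infty)$ from a limit in $(1,\infty]$ to $0$. It takes the value $1$ exactly once, so \eqref{coords} is a bijection. If $\varphi$ is the azimuthal angle, then $d\xi=d(\frac12|\xi_h|^2)\,d\xi_3\,d\varphi$ and $d\omega=d\omega_3\,d\varphi$. From
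\[
|\xi_h|^2=(\sigma^2-a^2)(1-\omega_3^2),\qquad \xi_3=\sigma\omega_3,
\]
we obtain \eqref{vieta}, as well as
\[
\det\frac{\partial(\frac12|\xi_h|^2,\xi_3)}{\partial(\sigma,\omega_3)}=\sigma^2(1-\omega_3^2)+(\sigma^2-a^2)\omega_3^2=\sigma^2-a^2\omega_3^2>0.
\]
Finally, by \eqref{matrices} and \eqref{vieta},
\[
\det(\lambda-L(\xi))=\lambda^4-(a^2+|\xi|^2)\lambda^2+a^2\xi_3^2=(\lambda^2-\Sigma^2)(\lambda^2-\Omega^2).\qedhere
\]
\end{proof}

\subsection{Decay and Strichartz estimates}

The following bound, proved in Section \ref{sec:decay}, contains all the dispersion that we need.

\begin{proposition}\label{prop:decay}
Let $0<a<b$ and $\Lambda\in\{\Sigma,\Omega\}$. With $\xi$ as in \eqref{coords}, set
\[
I_\Lambda(t,x):=\frac1{4\pi}\int_a^b\int_{\Sph}e^{i(x\cdot\xi+t\Lambda)}\,d\omega\,d\sigma.
\]
Then $|I_\Lambda(t,x)|\le\dfrac{12\,b}{a|t|}$ for all $x\in\R^3$ and $t\ne0$.
\end{proposition}

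It implies a Strichartz estimate in which $c$ and $\eps$ enter only through the time scale $\delta=\eps\max\{1,a^3\}$ of \eqref{def-delta}.

\begin{proposition}\label{prop:strichartz}
Let $T>0$ and $N\ge1$. If $f\in L^2$ and $\widehat f$ is supported in $\{|\xi|\le N\}$, then
\begin{equation}\label{strichartz}
\norm{S(t)f}_{L^1_TL^\infty}\lesssim T\eta\,N^{\frac32}\norm{f}_{L^2},\qquad\text{where}\quad \eta:=\Big[\frac\delta T\log\Big(1+\frac T\delta\Big)\Big]^{\frac12}.
\end{equation}
\end{proposition}

\begin{proof}
Decompose $\widehat f(\xi)$ along the eigenspaces of $L(\xi)$, which are simple and smooth outside a closed null set. Since they are orthogonal, this enlarges neither the $L^2$ norm nor the Fourier support. It thus suffices to bound $w(t)=e^{\pm itc\Lambda(D)}f$ for scalar $f$ and $\Lambda\in\{\Sigma,\Omega\}$. The two signs are treated identically, and we take $+$.

Let $b=\sqrt{a^2+N^2}$, and define a positive measure and its kernel by
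\[
d\nu:=b^2e^{-|\xi|^2/N^2}\mathbf 1_{\{\sigma\le b\}}\,d\sigma\,d\omega,\qquad K(t,x):=\int e^{i(x\cdot\xi+tc\Lambda)}\,d\nu.
\]
If $|\xi|\le N$, then $\sigma\le b$ by \eqref{vieta}. Hence \eqref{jacobian} shows that
\begin{equation}\label{domination}
d\xi\lesssim d\nu\quad\text{on }\{|\xi|\le N\}.
\end{equation}

We bound $K$ in two ways. First, $b-a\le N^2/b$ and $|\xi|\ge a|\omega_3|$, so
\[
|K|\le\int d\nu\lesssim bN^2\int_{-1}^1e^{-a^2s^2/N^2}ds\lesssim bN^2\min\{1,N/a\}\lesssim N^3.
\]
Second, $e^{-|\xi|^2/N^2}=\int e^{iy\cdot\xi}d\mu(y)$ for a Gaussian probability measure $\mu$. By Proposition \ref{prop:decay} and $ac=\eps^{-1}$,
\[
|K(t,x)|=4\pi b^2\Big|\int I_\Lambda(ct,x+y)\,d\mu(y)\Big|\lesssim\frac{\eps b^3}{|t|}\lesssim\frac{\delta N^3}{|t|},
\]
where we used $N\ge1$ in the last step. Together these give
\begin{equation}\label{kernel}
|K(t,x)|\lesssim\frac{N^3}{1+|t|/\delta}.
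\end{equation}

We conclude by $TT^*$. As $w$ is bounded and continuous, we can choose measurable functions $x(t)\in\mathbb Q^3$ and $z(t)\in\mathbb C$, with $|z(t)|=1$, such that $z(t)w(t,x(t))\ge\frac12\norm{w(t)}_{L^\infty}$. By Fourier inversion,
\[
\norm{w}_{L^1_TL^\infty}\lesssim\Big|\int_{|\xi|\le N}\widehat f(\xi)G(\xi)\,d\xi\Big|,\qquad G(\xi):=\int_0^Tz(t)e^{i(x(t)\cdot\xi+tc\Lambda(\xi))}\,dt.
\]
By \eqref{domination} and \eqref{kernel},
\[
\int_{|\xi|\le N}|G|^2d\xi\lesssim\int|G|^2d\nu=\int_0^T\!\!\int_0^Tz(t)\overline{z(s)}\,K\big(t-s,x(t)-x(s)\big)\,ds\,dt\lesssim N^3T\delta\log\Big(1+\frac T\delta\Big).
\]
The last expression is $N^3T^2\eta^2$, so \eqref{strichartz} follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Dispersive decay estimate}\label{sec:decay}

We prove Proposition \ref{prop:decay}. By continuity we may assume that $x\neq0$. Both cases start from the identity $x\cdot\xi=(\sqrt{\sigma^2-a^2}\,x_h,\sigma x_3)\cdot\omega$ and the formula
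\begin{equation}\label{sphere}
\frac1{4\pi}\int_{\Sph}e^{iy\cdot\omega}\,d\omega=\frac12\int_{-1}^1e^{is|y|}\,ds=\frac{\sin|y|}{|y|},\qquad y\in\R^3.
\end{equation}

\subsection{Decay for $\Sigma$}
By \eqref{sphere},
\[
I_\Sigma=\int_a^be^{it\sigma}\,\frac{\sin R}{R}\,d\sigma,\qquad R(\sigma):=\sqrt{\sigma^2|x|^2-a^2|x_h|^2}.
\]
The derivative $R'=\sigma|x|^2/R$ is positive, and it is nonincreasing because $R/\sigma$ is nondecreasing. Let $R_0=2b|x|^2/|t|$, and split $(a,b)$ into the (possibly empty) intervals $J_1=\{R\le R_0\}$ and $J_2=\{R>R_0\}$. The contribution of $J_1$ is at most
\[
\int_{J_1}\frac{d\sigma}{R}=\int_{J_1}\frac{R'}{\sigma|x|^2}\,d\sigma\le\frac{R_0}{a|x|^2}=\frac{2b}{a|t|}.
\]
On $J_2$ we have $R'\le|t|/2$. For each $s\in[-1,1]$, the phase $\Phi=t\sigma+sR$ therefore has a monotone derivative with $|\Phi'|\ge|t|/2$. Integrating by parts,
\[
\Big|\int_{J_2}e^{i\Phi}\,d\sigma\Big|\le2\sup_{J_2}\frac1{|\Phi'|}+\int_{J_2}\Big|\Big(\frac1{\Phi'}\Big)'\Big|\,d\sigma\le\frac6{|t|}.
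\]
By \eqref{sphere}, the contribution of $J_2$ is the average of these integrals over $s$. Hence $|I_\Sigma|\le 8b/(a|t|)$.

\subsection{Decay for $\Omega$}\label{sec:Omega}
Put $\tau=at$. By \eqref{sphere},
\[
I_\Omega=\int_a^b\frac{\sin R}{R}\,d\sigma,\qquad R(\sigma):=\sqrt{(\sigma^2-a^2)|x_h|^2+(\sigma x_3+\tau)^2}.
\]
If $2b|x|\le|\tau|$, then $R\ge|\tau|/2$ and $|I_\Omega|\le2b/|\tau|$.

If $2b|x|>|\tau|$, substitute $v=\sigma|x|+\tau x_3/|x|$, so that $d\sigma=dv/|x|$. Then $R^2-v^2$ is independent of $\sigma$, and therefore
\[
\frac{\sin R}{R}=-\frac1v\,\frac{d}{dv}\cos R\qquad(v\ne0).
\]
The range $|v|\le1$ contributes at most $2$ to $|\int\frac{\sin R}{R}\,dv|$. What remains is at most two intervals, on each of which $|v|$ runs between some $v_0$ and $v_1$ with $1\le v_0\le v_1$. Integrating by parts, each contributes at most
\[
\frac1{v_0}+\frac1{v_1}+\int_{v_0}^{v_1}\frac{dv}{v^2}=\frac2{v_0}\le2.
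\]
Hence $|I_\Omega|\le6/|x|\le12b/|\tau|$. This proves Proposition \ref{prop:decay}.\qed

\section{Long time existence -- proof of Theorem \ref{thm:main} and Theorem \ref{thm:EC}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $T_*<\infty$. By \eqref{energy} and the local theory, the continuous function $B$ is then unbounded on $[0,T_*)$. Fix $T\in(0,T_*)$ with $B(T)=1$. Proposition \ref{prop:energy} gives
\begin{equation}\label{apriori}
\norm{U}_{L^\infty_TH^m}+\norm{Q(U)}_{L^1_TH^{m-1}}\lesssim E.
\end{equation}

Let $P_0$ and $P_k$, $k\ge1$, be the sharp Fourier projections to $\{|\xi|\le1\}$ and $\{2^{k-1}<|\xi|\le2^k\}$. We estimate $P_kU$ in two ways. By Cauchy--Schwarz in $\xi$ and \eqref{apriori},
\[
\norm{P_kU}_{L^1_TW^{1,\infty}}\lesssim T2^{\frac52k}\norm{P_kU}_{L^\infty_TL^2}\lesssim TE\,2^{(\frac52-m)k}.
\]
On the other hand, $U(t)=S(t)U_0-\int_0^tS(t-s)Q(U(s))\,ds$. By Minkowski's inequality, Proposition \ref{prop:strichartz} with $N=2^k$, and \eqref{apriori},
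\[
\norm{P_kU}_{L^1_TW^{1,\infty}}\lesssim T\eta\,2^{\frac52k}\big(\norm{P_kU_0}_{L^2}+\norm{P_kQ(U)}_{L^1_TL^2}\big)\lesssim TE\,2^{(\frac52-m)k}\,2^k\eta.
\]
Summing over $k$, we obtain
\begin{equation}\label{key}
1=B(T)\lesssim TE\sum_{k\ge0}2^{(\frac52-m)k}\min\{1,2^k\eta\}.
\end{equation}

Since $q>2$, we can fix $\beta$ with $2\theta/q<\beta<\theta$. As $\beta<1$, we have $\min\{1,2^k\eta\}\le(2^k\eta)^\beta$. As $\beta<m-\frac52$, the sum in \eqref{key} is then $\lesssim\eta^\beta$. Finally, $r:=\theta/(q\beta)$ lies in $(0,\frac12)$, so $\log(1+s)\lesssim s^{1-2r}$ for all $s>0$, and thus $\eta\lesssim(\delta/T)^r$. We conclude that
\[
1\lesssim TE\,(\delta/T)^{\frac\theta q},\qquad\text{that is,}\qquad T\gtrsim\delta^{-\frac\theta{q-\theta}}E^{-\frac q{q-\theta}}.
\]
Since $T_*>T$, this is \eqref{main-bound}.
\end{proof}

\begin{proof}[Proof of \eqref{log-bound}]
Note that $\eta\le1$. If $m\ne\frac72$, splitting the sum in \eqref{key} at $2^k=1/\eta$ shows that it is $\lesssim\eta^\theta$. With $X=(\delta E)^{-1}$ and $Y=TE$, this means that
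\[
X\lesssim Y^{\frac{2-\theta}{\theta}}\log(1+XY).
\]
Either $Y\ge X^{\frac\theta{2-\theta}}$, or $XY\le(1+X)^2$ and so $\log(1+XY)\le2\log(2+X)$. In both cases $Y\gtrsim(X/\log(2+X))^{\frac\theta{2-\theta}}$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EC}]
The local theory stated in Section \ref{sec:energy} also holds for \eqref{EC}, see \cite{KLT14}. So does Proposition \ref{prop:energy}, with $Q(u)$ the Leray projection of $u\cdot\nabla u$, because the pressure gradient is orthogonal to $u$ in $H^m$.

On divergence-free fields, the linear flow is the multiplier $\sum_\pm e^{\pm it\xi_3/(\eps|\xi|)}\Pi_\pm(\xi)$, where $\Pi_\pm(\xi)=\frac12(\mathrm{Id}\pm i\frac{\xi}{|\xi|}\times)$ are orthogonal projections on $\xi^\perp$. Use polar coordinates $\xi=\sigma\omega$ and take $d\nu=N^2\mathbf 1_{\{\sigma\le N\}}d\sigma\,d\omega$, which satisfies \eqref{domination}. By \eqref{sphere}, its kernel is
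\[
K(t,x)=4\pi N^2\int_0^N\frac{\sin R}{R}\,d\sigma,\qquad R=|\sigma x+\eps^{-1}te_3|.
\]
The bound $12b/|\tau|$ in Section \ref{sec:Omega} used no relation between $\tau$ and $a\ge0$. Applying it with $a=0$, $b=N$ and $\tau=t/\eps$ gives \eqref{kernel}, and hence \eqref{strichartz}, with $\delta=\eps$. The proof of Theorem \ref{thm:main} now applies without change.
\end{proof}

\end{document}
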